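# The smallest house of a polynomial with odd coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The house of a polynomial is the largest modulus of its zeros. For all sufficiently large $n$ we determine the smallest house of a monic polynomial of degree $n-1$ with odd coefficients and no cyclotomic factor. Up to the substitution $z\mapsto -z$, it is attained only by
$$z^{n-1}+z^{n-2}+\cdots+z-1 .$$
In particular the house exceeds $3^{1/n}$, and the number $3$ is best possible. For these polynomials this doubles the constant in the bound $1+(\log 3)/(2n)$ of Borwein, Dobrowolski, and Mossinghoff. The proof passes to a polynomial in several variables and studies its Newton polytope.

## 1. Introduction and Notation

For a polynomial $f(z)=c\prod_{k=1}^d(z-\alpha_k)$ we write
$$\rho(f):=\max_k|\alpha_k|,\qquad M(f):=|c|\prod_{k=1}^d\max\{1,|\alpha_k|\},\qquad f^*(z):=z^df(1/z).$$
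The numbers $\rho(f)$ and $M(f)$ are the house and the Mahler measure of $f$. The length of $f$ is the sum of the moduli of its coefficients.

Let $\Phi_k$ be the minimal polynomial of the primitive $k$-th roots of unity. We call any product of such polynomials cyclotomic, including the empty product. Dividing a monic $f\in\mathbb Z[z]$ by its largest cyclotomic divisor gives the *noncyclotomic part* of $f$. Let
$$\mathcal O_n:=\Big\{z^{n-1}+\sum_{k=0}^{n-2}a_kz^k:\ a_k\in 2\mathbb Z+1\Big\}.$$
Up to sign, this class contains all Littlewood polynomials of degree $n-1$, that is, those with coefficients in $\{-1,1\}$.

Schinzel and Zassenhaus [S-65] asked whether an algebraic integer of degree $d$, other than zero or a root of unity, must have a conjugate of modulus at least $1+c/d$. Dimitrov [D-19] proved that it must.

**Theorem 1.1.** *If $f\in\mathbb Z[z]$ is monic of degree $d$, $f(0)\neq0$, and $f$ is not cyclotomic, then $\rho(f)\ge 2^{1/(4d)}$.*

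For polynomials with odd coefficients, Borwein, Dobrowolski, and Mossinghoff [B-07a] had obtained a larger constant earlier.

**Theorem 1.2.** *If $f\in\mathcal O_n$ is not cyclotomic, then*
$$\rho(f)>1+\frac{\log 3}{2n}.$$

Their method applies auxiliary polynomials to the congruence $\alpha^n\equiv1 \pmod 2$, which holds for each zero $\alpha$ of $f$. It was developed further by Dubickas and Mossinghoff [D-05] and by Garza, Ishak, Mossinghoff, Pinner, and Wiles [G-10]. For the Mahler measure of nonreciprocal polynomials with odd coefficients, Borwein, Hare, and Mossinghoff [B-04] found the sharp lower bound, which is the golden ratio. As far as we know, the sharp constant for the house has not been determined, even for irreducible Littlewood polynomials of large degree.

A natural candidate for the extremal polynomial is
$$E_n(z):=z^{n-1}+z^{n-2}+\cdots+z-1=\frac{z^n-2z+1}{z-1}.$$
For $n\ge3$ it is irreducible and not cyclotomic, since $-E_n^*(z)=z^{n-1}-z^{n-2}-\cdots-1$ is the minimal polynomial of a Pisot number [B-51]. Houses of trinomials such as $z^n-2z+1$ are studied in [F-21].

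## 2. New Results

**Theorem 2.1.** *There is an absolute constant $c_0$ with the following property. Let $n>c_0$ and $f\in\mathcal O_n$. Suppose that either*

(i) *$f$ has no nonconstant cyclotomic factor, or*

(ii) *$f$ is not cyclotomic and every prime factor of $n$ exceeds $c_0$.*

*Then*
$$\rho(f)\ge\rho(E_n)>3^{1/n}>1+\frac{\log 3}{n}.$$
*The first inequality is an equality only for $f(z)=E_n(z)$ and $f(z)=(-1)^{n-1}E_n(-z)$. Moreover*
$$\rho(E_n)^n=3+\frac{2\log3}{n}+O(n^{-2}).$$

Thus $\log 3$ is the sharp constant in large degree. Reversing the coefficients shows that, among the noncyclotomic irreducible Littlewood polynomials of large degree $d$, the polynomial $z^d-z^{d-1}-\cdots-1$ has the largest zero-free disk centered at the origin.

We deduce Theorem 2.1 from a description of all nearly extremal polynomials. It needs no assumption on $n$ or on cyclotomic factors.

**Theorem 2.2.** *For every $\eta\in(0,1)$ there are $\delta>0$ and $K\geq 1$ with the following property. If $f\in\mathcal O_n$ and $\rho(f)^n\le3+\delta$, then the noncyclotomic part $g$ of $f$ is either*

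(a) *of the form $G(z^\ell)$, where $G\in\mathbb Z[z]$, $\deg G\le K$, and $\ell\geq 1$, or*

(b) *the noncyclotomic part of a trinomial $z^n\pm2z^j\pm1$ with $1\le j\le\eta n$.*

**Corollary 2.3.** *There is a finite set $\mathcal E$ of nonconstant polynomials such that $\rho(f)>3^{1/n}$ for every $n$ and every noncyclotomic $f\in\mathcal O_n$, unless the noncyclotomic part of $f$ is $G(z^\ell)$ with $G\in\mathcal E$.*

The proofs use compactness and give no numerical value for $c_0$. We do not decide whether $\mathcal E$ can be taken to be empty.

## 3. Lemmas

The first lemma is a variant of the congruence argument in [B-07a].

**Lemma 3.1.** *Let $f\in\mathcal O_n$ satisfy $\rho(f)^n\le 7/2$, and let $g$ be its noncyclotomic part. Then $g$ and $g^*$ have no common zero.*

In the next lemma we write $g/g^*$ as a quotient of bounded analytic functions, following Salem [S-45] and Smyth [S-71]. We combine this with the entropy form of the pigeonhole principle from discrepancy theory [S-85].

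**Lemma 3.2.** *For every $M\ge1$ there is an $L$ with the following property. If $g\in\mathbb Z[z]$, $g(0)\ne0$, $1\le\deg g\le n$, and $M(g)\le M$, then $Ag=Bg^*$ for some nonzero $A,B\in\mathbb Z[z]$ of degree less than $2n$ and length at most $L$.*

Let $\Gamma:=\mathbb Z^r$. For a ring $R$, let $R[\Gamma]$ be the ring of Laurent polynomials $P=\sum p_\gamma X^\gamma$ in $r$ variables. Let $n$ run through an infinite set of positive integers. We call a sequence of homomorphisms $\varphi_n:\Gamma\to\mathbb Z$ *generic with limit $t$* if

- $\varphi_n/n$ converges to the real linear form $t$, and
- for each $\gamma\ne0$ we have $\varphi_n(\gamma)\ne0$ for all large $n$.

Given such a sequence, we put
$$P^{[n]}(z):=\sum p_\gamma z^{\varphi_n(\gamma)}.$$
For fixed $P$ and large $n$, the exponents in this sum are distinct. The *span* of a nonzero Laurent polynomial in one variable is the difference between its largest and smallest exponents.

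**Lemma 3.3.** *Let $(\varphi_n)$ be generic, let $\mathbb K$ be a field, and let $P,Q\in\mathbb K[\Gamma]$ be nonzero and coprime. Then the greatest common divisor of $P^{[n]}$ and $Q^{[n]}$ has span $o(n)$.*

The next three lemmas are known. Lemma 3.4 was conjectured by Schinzel and proved by Bombieri and Zannier; see the appendix to [S-00], and also [B-07b]. Lemma 3.5 is due to Lawton [L-83]. For Lemma 3.6 see [B-81] or [S-81].

**Lemma 3.4.** *Let $P,Q\in\mathbb Q[\Gamma]$ be coprime. There is a finite set of nonzero vectors in $\mathbb Z^r$ such that, if $a\in\mathbb Z^r$ is orthogonal to none of them, then every nonzero common zero of $P(z^{a_1},\dots,z^{a_r})$ and $Q(z^{a_1},\dots,z^{a_r})$ is a root of unity.*

**Lemma 3.5.** *If a monic $P\in\mathbb C[z]$ has $k\ge2$ nonzero coefficients, then for $y>0$ the set $\{\theta\in[0,2\pi]:|P(e^{i\theta})|\le y\}$ has measure at most $C_ky^{1/(k-1)}$, where $C_k$ depends only on $k$.*

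**Lemma 3.6.** *Let $0\neq P\in\mathbb Z[\Gamma]$, and suppose that $\log|P|$ has mean value zero on the unit torus $\mathbb T^r$. Then, up to sign, $P$ is a monomial times a product of polynomials $\Phi_k(X^\gamma)$ with primitive vectors $\gamma\in\Gamma$.*

With these tools we attach one polynomial in several variables to a nearly extremal sequence.

**Lemma 3.7.** *For infinitely many $n$, let $f_n\in\mathcal O_n$ have noncyclotomic part $g_n\ne1$, and suppose that $\limsup\rho(f_n)^n\le3$. After passing to a subsequence, there are a generic sequence $\varphi_n:\Gamma\to\mathbb Z$ with limit $t$, a vector $\nu\in\Gamma$ with $\varphi_n(\nu)=n$, and a Laurent polynomial*
$$V=1+\sum_{\gamma\in S}v_\gamma X^\gamma,\qquad v_\gamma\in\mathbb Z\setminus\{0\},$$
*such that $V^{[n]}=\pm g_n^*W_n$ with $W_n$ cyclotomic, and the following hold.*

(V1) *$0<t(\gamma)\le1$ for all $\gamma\in S$.*

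(V2) *The reduction of $V$ modulo $2$ divides $1+X^\nu$ in $\mathbb F_2[\Gamma]$. Also, $v_\gamma$ is odd for some $\gamma$ at which $t$ attains its maximum on $S$.*

(V3) *$V(x)\ne0$ whenever $x\in(\mathbb C\setminus\{0\})^r$ and $|x^\gamma|<3^{-t(\gamma)}$ for all $\gamma\in S$.*

The main step is to identify this polynomial.

**Lemma 3.8.** *Let $t(\nu)=1$ and let $V$ satisfy* (V1)–(V3). *If $S$ is not contained in a line through the origin, then*
$$V=1\pm X^\nu\pm2X^\mu$$
*for some $\mu\ne\nu$ with $t(\mu)=1$.*

**Lemma 3.9.** *There is an absolute constant $\eta_0>0$ such that, if $T(z)=z^n+2az^j+b$ with $a,b\in\{-1,1\}$ and $0<\tau:=j/n\le\eta_0$, then*
$$\rho(T)^n=3+2\tau\log3+O(\tau^2),$$
*with an absolute implied constant.*

## 4. Proofs of the Lemmas

**Proof of Lemma 3.1.** We have $(z-1)f(z)=z^n-1+2u(z)$ with $u\in\mathbb Z[z]$. Suppose that $\alpha$ and $1/\alpha$ are both zeros of $g$. Then $\beta:=\alpha^n=1-2u(\alpha)$ is a unit, so
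$$\frac{\beta-\beta^{-1}}4=\frac{u(\alpha)(u(\alpha)-1)}{\beta}$$
is an algebraic integer. Every conjugate of $\beta$ has modulus between $2/7$ and $7/2$. Since $7/2+2/7<4$, all conjugates of the displayed number have modulus less than $1$, and so it is zero. Hence $\alpha^{2n}=1$, which contradicts the definition of $g$. $\square$

**Proof of Lemma 3.2.** Reflecting the zeros of $g$ that lie in the open unit disk, we obtain a real polynomial $O$ with no zeros in that disk, with $O(0)=M(g)$, and with $|O|=|g|=|g^*|$ on the unit circle. Write
$$U_1:=g/O=\sum_{k\ge0}u_{1,k}z^k,\qquad U_2:=g^*/O=\sum_{k\ge0}u_{2,k}z^k,$$
and put $u_{i,k}:=0$ for $k<0$. Both functions are finite Blaschke products, so $\sum_ku_{i,k}^2=1$.

If $0\ne P\in\mathbb Z[z]$ and $\deg P<3n$, then the first nonzero Taylor coefficient of $P/O$ has index less than $3n$ and modulus at least $1/M$. It therefore suffices to find $A_1,A_2\in\mathbb Z[z]$, not both zero, of degree less than $2n$ and bounded length, such that the first $3n$ coefficients of $A_1U_1+A_2U_2$ have modulus less than $1/M$. This forces $A_1g+A_2g^*=0$.

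*Choice of the exponents.* Define a function of total mass $2$ on $\mathbb Z/n\mathbb Z$ by
$$w(a):=\sum_{k\equiv a\ (\mathrm{mod}\ n)}(u_{1,k}^2+u_{2,k}^2).$$
Let $0<\varepsilon<1$. We claim that there is a nonempty set $\mathcal B\subset\mathbb Z/n\mathbb Z$, of size $b$ bounded in terms of $\varepsilon$ alone, such that
$$\sum_{a\notin\mathcal B}(w*1_{\mathcal B})(a)^{3/2}\le9\varepsilon b.\tag{4.1}$$

For $\tau>0$ the set $T_\tau:=\{w\ge\tau\}$ has at most $2/\tau$ elements. The set $\mathcal B_j$ of sums of at most $j$ of its elements has size at most $(j+1)^{2/\tau}$. So $|\mathcal B_{j+1}|\le(1+\varepsilon)|\mathcal B_j|$ for some $j$ bounded in terms of $\tau$ and $\varepsilon$. This gives a nonempty set $\mathcal B(\tau)$, of size at most a number $b_0(\tau,\varepsilon)$, with
$$|(\mathcal B(\tau)+a)\setminus\mathcal B(\tau)|\le\varepsilon|\mathcal B(\tau)|,\qquad a\in T_\tau .$$

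Put $\tau_0:=1$ and $\tau_{i+1}:=\min\{\tau_i,\varepsilon^2/b_0(\tau_i,\varepsilon)\}$. For some $i\le2/\varepsilon$, the mass of $w$ on $\{\tau_{i+1}\le w<\tau_i\}$ is at most $\varepsilon$. Take $\mathcal B:=\mathcal B(\tau_i)$. Write $w*1_{\mathcal B}=w'+w''$, where $w'$ comes from the values $w\ge\tau_{i+1}$ and $w''$ from the others. Then
$$w'\le2,\qquad\sum_{a\notin\mathcal B}w'(a)\le3\varepsilon b,\qquad w''\le\varepsilon^2,\qquad\sum_aw''(a)\le2b.$$
Hence $(w'+w'')^{3/2}\le2w'+\sqrt2\,\varepsilon w''$, and (4.1) follows.

*Choice of the coefficients.* Let $I$ consist of the $2b$ integers in $[0,2n)$ whose residues lie in $\mathcal B$, and let $J\ge1$ be an integer. Choose $A_1,A_2$ with exponents in $I$, taking their $4b$ coefficients independently and uniformly from $\{-J,\dots,J\}$.

For $0\le k<3n$, let $Z_k$ be the coefficient of $z^k$ in $A_1U_1+A_2U_2$, and let $Y_k:=\lfloor 2MZ_k+1/2\rfloor$. Then $|Y_k|\le4M|Z_k|$, and
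$$\mathbb E|Z_k|\le J\sigma_k,\qquad \mathbb EZ_k^4\le3J^4\sigma_k^4,$$
where
$$\sigma_k^2:=\sum_{j\in I}(u_{1,k-j}^2+u_{2,k-j}^2)\le(w*1_{\mathcal B})(k)\le2.$$

The entropy of an integer-valued random variable $Y$ satisfies
$$\mathbf H(Y)\le\log(1+\mathbb E|Y|)+C,\qquad\mathbf H(Y)\le C(\mathbb EY^4)^{3/4},$$
with an absolute constant $C$. The first bound follows by comparison with a two-sided geometric distribution. For the second, let $p_y:=\mathbb P(Y=y)$. For $y\ne0$ use $p_y\le\mathbb EY^4/y^4$ and $-p\log p\le2p^{3/4}$. For $y=0$ use $-p_0\log p_0\le1-p_0\le\min\{1,\mathbb EY^4\}$.

Apply the first bound to the $3b$ indices $k$ with residue in $\mathcal B$, and the second to all the others. By (4.1),
$$\sum_{k<3n}\mathbf H(Y_k)\le3b(\log J+C_1)+C_2J^3\varepsilon b,$$
where $C_1,C_2$ depend only on $M$. Choose first $J$ and then $\varepsilon$, in terms of $M$, so that the right side is less than $4b\log(2J+1)$. The latter number is the entropy of $(A_1,A_2)$.

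By subadditivity of entropy, two different pairs $(A_1,A_2)$ give the same vector $(Y_k)$. Their difference has bounded length and satisfies $|Z_k|\le1/(2M)$ for all $k<3n$, as required. $\square$

**Proof of Lemma 3.3.** Let $0<\varepsilon<1$. The implied constants below depend only on $P$, $Q$, and $t$. By Dirichlet's theorem there are an integer $q\ge1$ and an integral linear form $\psi$ with $\|qt-\psi\|\le\varepsilon$.

The substitution $X^\gamma\mapsto X^\gamma Y^{\psi(\gamma)}$ is an automorphism of $\mathbb K[\Gamma][Y^{\pm1}]$. After multiplication by powers of $Y$, it turns $P$ and $Q$ into coprime polynomials in $Y$, of degree $O(q)$ and with nonzero constant terms. Let $R\in\mathbb K[\Gamma]$ be their resultant. If both degrees are zero, put $R:=P$ instead. Then $R\ne0$, and setting $Y=1$ shows that $R$ lies in the ideal $(P,Q)$.

The resultant is bihomogeneous and isobaric in the coefficients, so $\psi$ is constant on the support of $R$. This support lies in a ball of radius $O(q)$. For the difference $\gamma$ of any two of its points we therefore have
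$$|t(\gamma)|=q^{-1}|(qt-\psi)(\gamma)|=O(\varepsilon).$$
So for large $n$, $R^{[n]}$ is nonzero and has span $O(\varepsilon n)$. It is divisible by $\gcd(P^{[n]},Q^{[n]})$, and $\varepsilon$ was arbitrary. $\square$

**Proof of Lemma 3.7.** *Construction of $V$.* For large $n$ we have $M(g_n)\le\rho(f_n)^n\le7/2$. Lemma 3.2 gives relations $A_ng_n=B_ng_n^*$. Along a subsequence, the lists of nonzero coefficients of $A_n$ and $B_n$ are fixed, and only the exponents vary.

Let $\varphi_n:\mathbb Z^m\to\mathbb Z$ send the basis vectors to these exponents and to $n$. By a diagonal argument we may assume that $\varphi_n/n$ converges, and that each vector is either in $\ker\varphi_n$ for all large $n$ or outside it for all large $n$. The vectors of the first kind form a finitely generated subgroup with torsion-free quotient $\Gamma\cong\mathbb Z^r$. For large $n$, the maps $\varphi_n$ induce a generic sequence on $\Gamma$. We obtain $\nu\in\Gamma$ with $\varphi_n(\nu)=n$, and $A,B\in\mathbb Z[\Gamma]$ with $A^{[n]}=A_n$ and $B^{[n]}=B_n$.

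Cancelling the greatest common divisor of $A$ and $B$ gives coprime $U,V\in\mathbb Z[\Gamma]$ with $V^{[n]}g_n=U^{[n]}g_n^*$. By Lemma 3.1 and Gauss's lemma,
$$V^{[n]}=g_n^*W_n,\qquad U^{[n]}=g_nW_n,\qquad W_n\in\mathbb Z[z^{\pm1}].$$
No prime divides all coefficients of both $U$ and $V$, so $W_n$ is primitive. By Lemmas 3.3 and 3.4, $W_n$ is, up to a factor $\pm z^a$, a cyclotomic polynomial of degree $o(n)$.

Now remove from $V$ all factors of the form $\Phi_k(X^\gamma)$ with $\gamma\ne0$. Their specializations are coprime to $g_n^*$, so this affects only $W_n$. Pass to a subsequence on which the exponents of $V^{[n]}$ are in a fixed order, and multiply $V$ by a signed monomial so that the lowest term is $1$. We then have
$$V^{[n]}=\pm g_n^*W_n,\qquad V^{[n]}(0)=1,\qquad W_n\text{ cyclotomic},\qquad\deg W_n=o(n).\tag{4.2}$$
In particular $0\le t\le1$ on the support of $V$, and $V^{[n]}$ has no zeros in $|z|<1/\rho(f_n)$.

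*Proof of* (V1). Let $V_\tau$ be the sum of the terms of $V$ with $t(\gamma)=\tau$. We must show that $V_0=1$.

Define $\chi_{n,\theta}\in\mathbb T^r$ by $\chi_{n,\theta}^\gamma=e^{i\theta\varphi_n(\gamma)}$. By Weyl's criterion, its distribution for uniform $\theta$ tends to Haar measure. Hence every $\chi\in\mathbb T^r$ is a limit of points $\chi_{n,\theta_n}$, and then
$$V^{[n]}(e^{i\theta_n-s/n})\longrightarrow D_\chi(s):=\sum_\tau V_\tau(\chi)e^{-\tau s}$$
locally uniformly in $s\in\mathbb C$. By Hurwitz's theorem,
$$D_\chi\text{ is identically zero or has no zeros in }\operatorname{Re}s>\log3.\tag{4.3}$$

We claim that there is a constant $C$ such that
$$|V_\tau(\chi)|\le C|V_0(\chi)|\qquad\text{for all }\tau\text{ and all }\chi\in\mathbb T^r.\tag{4.4}$$
By continuity it is enough to consider points with $V_0(\chi)\ne0$. If (4.4) fails, there are such points $\chi_i$ and real numbers $s_i\to+\infty$ with
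$$\max_{\tau>0}|V_\tau(\chi_i)|e^{-\tau s_i}=|V_0(\chi_i)|.$$
A subsequence of $D_{\chi_i}(s+s_i)/V_0(\chi_i)$ converges to an exponential sum with at least two terms. By (4.3) and Hurwitz's theorem, this sum has no zeros in $\mathbb C$. That contradicts Hadamard's factorization theorem, and (4.4) follows.

Next choose radii $r_n$ such that $r_n^n\to0$, but so slowly that $r_n^{\varphi_n(\gamma)}\to1$ on the support of $V_0$. Then, uniformly in $\theta$,
$$V^{[n]}(r_ne^{i\theta})=V_0(\chi_{n,\theta})+o(1).$$
For large $n$, Jensen's formula shows that $\log|V^{[n]}(r_ne^{i\theta})|$ has mean value zero. These functions are bounded above. They are uniformly integrable by Lemma 3.5, applied to the reversal of $V^{[n]}(r_nz)$, which is monic. Therefore $\log|V_0|$ has mean value zero on $\mathbb T^r$.

If $V_0\ne1$, then by Lemma 3.6 it has a factor $\Phi_k(X^\gamma)$ with $\gamma$ primitive. By (4.4), every $V_\tau$ vanishes at the points of $\mathbb T^r$ where this factor does. Taking $\gamma$ as a basis vector of $\Gamma$, we see that the factor divides every $V_\tau$, and hence $V$. All such factors were removed, so $V_0=1$.

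*Proof of* (V2). The leading coefficient of $V^{[n]}$ is $\pm g_n(0)$, which is odd. This gives the second assertion.

For the first, write $V=PQ_1$ and $1+X^\nu=PQ_2$ in $\mathbb F_2[\Gamma]$, with $Q_1,Q_2$ coprime. Modulo $2$, the polynomial $g_n^*$ divides $1+z^n$. So (4.2) shows that $Q_1^{[n]}$ divides $Q_2^{[n]}W_n$. By Lemma 3.3, $Q_1^{[n]}$ has span $o(n)$, which means that $t$ is constant on the support of $Q_1$. It follows that $Q_1$ divides $V_0=1$, as required.

*Proof of* (V3). Since $V_0=1$, (4.3) shows that for $\sigma>\log3$ the polynomial $V$ has no zeros on the torus
$$\{x:\ |x^\gamma|=e^{-\sigma t(\gamma)}\text{ for all }\gamma\in\Gamma\}.$$
On this torus $1/V$ has an absolutely convergent Laurent expansion. Its coefficients are locally constant in $\sigma$, and hence independent of $\sigma>\log 3$ (compare [G-94, Chapter 6]). For large $\sigma$ the expansion is $\sum_{k\ge0}(1-V)^k$. It is therefore supported on the monoid generated by $S$.

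If $x$ is as in (V3), there is a $\sigma>\log3$ with $|x^\gamma|\le e^{-\sigma t(\gamma)}$ on $S$, and so on this monoid. The expansion then converges absolutely at $x$, and its sum is an inverse of $V(x)$. $\square$

**Proof of Lemma 3.8.** We use Visser's inequality [V-45],
$$|a_0|+|a_m|\le\max_{|z|=1}\Big|\sum_{k=0}^ma_kz^k\Big|,\qquad m\ge1.\tag{4.5}$$
It follows by averaging the polynomial over the rotations by $m$-th roots of unity.

Put $c_\gamma:=v_\gamma3^{-t(\gamma)}$, and let $\Pi$ be the convex hull of $S\cup\{0\}$. Call a linear form *admissible* if it is positive on $S$. Its *top face* is the face of $\Pi$ on which it is largest. Let $F$ be the top face of $t$, and let $\kappa\le1$ be the value of $t$ there.

By (V2), the exponents with odd coefficients lie on the segment $[0,\kappa\nu]$, and $\kappa\nu$ is one of them. So every vertex of $\Pi$ other than $0$ and $\kappa\nu$ has an even coefficient.

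*Step 1: bounds for faces and vertices.* Let $F'$ be the top face of an admissible form. It is also the top face of an integral admissible form $\psi$, because the conditions on the form are rational linear equations and strict inequalities. For $\chi\in\mathbb T^r$, (V3) shows that the polynomial
$$1+\sum_{\gamma\in S}c_\gamma\chi^\gamma z^{\psi(\gamma)}\tag{4.6}$$
has no zeros in $|z|<1$. Its highest coefficient therefore satisfies
$$\Big|\sum_{\gamma\in S\cap F'}c_\gamma\chi^\gamma\Big|\le1.\tag{4.7}$$
A small perturbation of $\psi$ shows that every edge of $F'$ is also the top face of an admissible form. By (4.5) and (4.7),
$$|c_\gamma|+|c_{\gamma'}|\le1\qquad\text{for every edge }[\gamma,\gamma']\text{ of }F'.\tag{4.8}$$

Apply Jensen's formula to (4.6) and integrate over $\chi$. This shows that $\log|1+\sum c_\gamma\chi^\gamma|$ has mean value zero on $\mathbb T^r$. On the other hand, this mean value is at least $\log|c_\gamma|$ for each nonzero vertex $\gamma$. To see this, apply Jensen's formula with an integral form that is largest only at $\gamma$.

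So a vertex with an even coefficient satisfies $2\cdot3^{-t(\gamma)}\le1$. Since $2^8>3^5$, we obtain
$$t(\gamma)>5/8\qquad\text{for every vertex }\gamma\notin\{0,\kappa\nu\}.\tag{4.9}$$

*Step 2: the top face of every admissible form lies in $F$.* Suppose this fails for $t'$. Move along the segment from $t$ to $t'$, and stop at the first form whose top face is not contained in $F$. By continuity, this face still meets $F$. So it has an edge joining a vertex $\gamma'\in F$ to a nonzero vertex $\gamma\notin F$.

Here $v_\gamma$ is even and $t(\gamma)<1$. Thus $|c_{\gamma'}|\ge1/3$ and $|c_\gamma|>2/3$, contrary to (4.8). This proves the assertion. Taking limits of admissible forms, we get
$$\max_St'=\max_Ft'\qquad\text{whenever the linear form }t'\text{ is nonnegative on }S.\tag{4.10}$$

*Step 3: the face $F$.* Suppose a linear form $h$ vanishes on $F$ but not on all of $S$. After multiplying $h$ by a real constant, we have $|h|\le t$ on $S$, with $h=t$ at some point of $S$. The face $\{h=t\}$ of $\Pi$ then contains a vertex $\gamma\notin\{0,\kappa\nu\}$. Applying (4.10) to $t+h$ gives $2t(\gamma)\le\kappa\le1$, contrary to (4.9).

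Hence $S$ lies in the linear span of $F$. By hypothesis, $F$ must then contain at least two points of $S$. Exactly one of them has an odd coefficient. A Laurent polynomial with at least two terms does not have constant modulus on $\mathbb T^r$, so (4.7) and Parseval's formula give
$$\sum_{\gamma\in S\cap F}v_\gamma^2<9^\kappa\le9.$$
The terms on $F$ are therefore $\pm X^{\kappa\nu}\pm2X^\mu$ for some $\mu$. Their sum has maximum modulus $3$, so (4.7) forces $\kappa=1$. Now (V2) gives $V\equiv1+X^\nu\pmod2$.

It remains to exclude terms with $0<t<1$. Every $\gamma\in S$ can be written as
$$\gamma=t(\gamma)\nu+h(\gamma)(\mu-\nu),$$
where $h$ is now a linear form with $h(\nu)=0$ and $h(\mu)=1$. Both coordinates are rational. Let $\sigma_+$ and $\sigma_-$ be the largest and smallest values of $h/t$ on $S$, and put $\Sigma:=\sigma_+-\sigma_-\geq 1$.

The forms $\sigma_+t-h$ and $h-\sigma_-t$ are nonnegative on $S$. Each vanishes at a nonzero vertex of $\Pi$. At that vertex the other form equals $\Sigma t$, and $t>5/8$. By (4.10),
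$$\tfrac58\Sigma<\sigma_+,\qquad\tfrac58\Sigma<1-\sigma_-.$$
Adding these inequalities gives
$$\Sigma<4.\tag{4.11}$$

*Step 4: the remaining terms.* Let $N$ be an even common denominator of the values of $t$ and $h$ on $S$. Put
$$P(z,y):=1+\sum_{\gamma\in S}c_\gamma z^{Nt(\gamma)}y^{Nh(\gamma)}=\sum_{k=0}^Np_k(y)z^k,\qquad p_k=3^{-k/N}A_k.$$
Then $A_k\in2\mathbb Z[y^{\pm1}]$ for $0<k<N$. Also $A_N=\epsilon(1+2Y)$, where $\epsilon=\pm1$ and $Y=\pm y^N$.

A character of a subgroup of $\Gamma$ extends to $\Gamma$. So (V3) shows that $P(z,y)\ne0$ for $|z|<1$ and $|y|=1$.

Fix $y$ with $|y|=1$ and $Y\neq1$. Then
$$1-|p_N|^2=\tfrac29|1-Y|^2>0.$$
We perform one step of the Schur–Cohn algorithm. The polynomial $\widetilde P:=\sum\overline{p_{N-k}}\,z^k$ satisfies $|\widetilde P|\le|P|$ in the unit disk. Hence $P-p_N\widetilde P$ has no zeros in $|z|<1$. Its constant term is $1-|p_N|^2$, and therefore
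$$|p_k-p_N\overline{p_{N-k}}|\le2^N(1-|p_N|^2)\le2^N|1-Y|^2.$$
Letting $y$ approach the $N$ simple zeros of $1-Y$, we obtain the congruence
$$9^{1-k/N}A_k(y)\equiv A_N(y)A_{N-k}(1/y)\pmod{(1-Y)^2}\tag{4.12}$$
in $\mathbb R[y^{\pm1}]$.

If $0<k<N$ and $k\ne N/2$, the number $9^{1-k/N}$ is irrational, while all the polynomials in (4.12) have rational coefficients. Consequently
$$(1-Y)^2\ \text{ divides }\ A_k,\qquad0<k<N,\quad k\ne N/2.\tag{4.13}$$
By (4.11), a nonzero $A_k$ with $k>0$ has span less than $4k$. Since $(1-Y)^2$ has span $2N$, it follows that $A_k=0$ for $0<k<N/2$.

Now let $N/2\le k<N$, and put $\tau:=k/N$. For $|y|=1$ write $P=\prod_{i=1}^N(1-\zeta_iz)$, where $|\zeta_i|\le1$. As $p_j=0$ for $0<j<N/2$, Newton's identities give $kp_k=-\sum_i\zeta_i^k$. Thus
$$|A_k(y)|\le3^\tau/\tau\le2\sqrt3<4,\qquad|y|=1.$$
The coefficients of $A_k$ are even, so by (4.5) it has at most one term. By (4.13), $A_k=0$ unless $k=N/2$.

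Finally suppose that $A_{N/2}=ay^m$ with $a\ne0$. By (4.12), the function $3y^{2m}-\epsilon(1+2Y)$ has a double zero at each solution of $Y=1$. Its vanishing gives $y^{2m}=\epsilon$ at all $N$ solutions, so $N$ divides $2m$. The vanishing of its derivative gives $6m=2N$. These two conditions are incompatible. Hence $A_{N/2}=0$, and the lemma follows. $\square$

**Proof of Lemma 3.9.** Put $R:=\rho(T)^n\geq 1$. The equation $T=0$ gives $R\le2R^\tau+1\le3R^\tau$. Thus $\log R\le(\log3)/(1-\tau)$. Substituting this back yields $R\le3+2\tau\log3+O(\tau^2)$.

For the lower bound, choose real numbers $\theta_0,\theta$ with
$$e^{i\theta_0}=ab,\qquad e^{i\theta}=-b,\qquad|\theta-\theta_0/\tau|\le\pi.$$
Put $\omega:=\theta-\theta_0/\tau$. Then
$$T(e^{(s+i\theta)/n})=-b\big(e^s-2e^{\tau(s+i\omega)}-1\big).$$
At $\tau=0$ the right side has the simple zero $s=\log3$. By Rouché's theorem, for small $\tau$ it has a zero $s=\log3+O(\tau)$, uniformly for $|\omega|\le\pi$. At this zero,
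$$e^s=3+2\tau(\log3+i\omega)+O(\tau^2).$$
Hence $R\ge|e^s|=3+2\tau\log3+O(\tau^2)$. $\square$

## 5. Proofs of the Theorems

**Proof of Theorem 2.2.** Suppose the theorem fails for some $\eta$. For each $i\ge1$ choose a counterexample with $\delta=1/i$ and $K=i$. The degrees of their noncyclotomic parts tend to infinity, so we may index a subsequence by $n$ and apply Lemma 3.7.

Suppose first that $S$ lies on a line through the origin. Then $V=G_0(X^\gamma)$ for a fixed $G_0\in\mathbb Z[z]$ with $G_0(0)=1$ and a fixed $\gamma$ with $t(\gamma)>0$. It follows that $g_n(z)=G(z^{\varphi_n(\gamma)})$, where $G$ is the noncyclotomic part of $G_0^*$. So (a) holds for large $n$, a contradiction.

Otherwise, Lemma 3.8 gives
$$V^{[n]}(z)=1\pm2z^{n-j}\pm z^n,\qquad 0\ne j=\varphi_n(\nu-\mu)=o(n).$$
The leading coefficient of $V^{[n]}$ is odd, so $j>0$. Reversing the identity $V^{[n]}=\pm g_n^*W_n$ shows that (b) holds for large $n$. This is again a contradiction. $\square$

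**Proof of Theorem 2.1 and Corollary 2.3.** Lemma 3.9 with $j=1$ gives the formula for $\rho(E_n)^n$. It also shows that $\rho(E_n)>3^{1/n}$ for large $n$. Since $\log3>1$, the same lemma lets us fix $\eta>0$ so small that
$$\rho(z^n\pm2z^j\pm1)^n\ge3+2j/n,\qquad1\le j\le\eta n.\tag{5.1}$$
Take $\delta\le1$ and $K$ from Theorem 2.2.

If $f\in\mathcal O_n$ is not cyclotomic and $\rho(f)^n\le3$, then (5.1) excludes (b). So its noncyclotomic part is $G(z^\ell)$, with $1\le\deg G\le K$ and $\rho(G)=\rho(f)^\ell\le3$. There are only finitely many such monic integer polynomials $G$. This proves Corollary 2.3.

Now let $c_0>8K$ be sufficiently large, let $f$ be as in Theorem 2.1, and assume that $\rho(f)\le\rho(E_n)$. Then $\rho(f)^n\le 3+\delta$, so Theorem 2.2 applies to its noncyclotomic part $g\ne1$.

We first exclude (a). In case (i), $g=f$ has a nonzero linear coefficient. So $\ell=1$ and $n-1\le K$, which is false.

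In case (ii), $n$ is odd, and $G(z^\ell)$ divides the separable polynomial $z^n-1$ modulo $2$. Thus $\ell$ is odd, since otherwise $G(z^\ell)$ would be a square modulo $2$. The zeros of $G(z^\ell)$ in $\overline{\mathbb F}_2$ are $n$-th roots of unity, and they are permuted by multiplication by the $\ell$-th roots of unity. So $\ell$ divides $n$. As $\ell<n$, we have $n/\ell>c_0$. Theorem 1.1 now gives
$$\rho(f)^n=\rho(G)^{n/\ell}\ge2^{c_0/(4K)}>4,$$
a contradiction.

Hence (b) holds. By (5.1),
$$3+\frac{2j}n\le\rho(f)^n\le3+\frac{2\log3}n+O(n^{-2}),$$
so $j=1$. Thus $g$ is the noncyclotomic part of $T(z)=z^n+2az+b$, where $a,b\in\{-1,1\}$.

A zero of $T$ on the unit circle satisfies $|z^n+b|=2$. Hence $z^n=b$ and $z=-ab$. Such a zero is simple, because $|T'(z)|\ge n-2$. Since $\deg g\le\deg f=n-1$, we conclude that $T(z)=(z+ab)f(z)$.

Replacing $f(z)$ by $(-1)^{n-1}f(-z)$ if necessary, we may assume that $T(1)=0$. Then $T(z)=z^n-2z+1$, and $f=E_n$. $\square$

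## References

[B-51] A. Brauer, *On algebraic equations with all but one root in the interior of the unit circle*, Math. Nachr. **4** (1951), 250–257.

[B-81] D. W. Boyd, *Kronecker's theorem and Lehmer's problem for polynomials in several variables*, J. Number Theory **13** (1981), 116–121.

[B-04] P. Borwein, K. G. Hare, and M. J. Mossinghoff, *The Mahler measure of polynomials with odd coefficients*, Bull. London Math. Soc. **36** (2004), 332–338.

[B-07a] P. Borwein, E. Dobrowolski, and M. J. Mossinghoff, *Lehmer's problem for polynomials with odd coefficients*, Ann. of Math. **166** (2007), 347–366.

[B-07b] E. Bombieri, D. Masser, and U. Zannier, *Anomalous subvarieties—structure theorems and applications*, Int. Math. Res. Not. (2007), Art. ID rnm057.

[D-05] A. Dubickas and M. J. Mossinghoff, *Auxiliary polynomials for some problems regarding Mahler's measure*, Acta Arith. **119** (2005), 65–79.

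[D-19] V. Dimitrov, *A proof of the Schinzel–Zassenhaus conjecture on polynomials*, arXiv:1912.12545.

[F-21] V. Flammang and P. Voutier, *Properties of trinomials of height at least 2*, arXiv:2108.03393.

[G-94] I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[G-10] J. Garza, M. I. M. Ishak, M. J. Mossinghoff, C. G. Pinner, and B. Wiles, *Heights of roots of polynomials with odd coefficients*, J. Théor. Nombres Bordeaux **22** (2010), 369–381.

[L-83] W. M. Lawton, *A problem of Boyd concerning geometric means of polynomials*, J. Number Theory **16** (1983), 356–362.

[S-45] R. Salem, *Power series with integral coefficients*, Duke Math. J. **12** (1945), 153–172.

[S-65] A. Schinzel and H. Zassenhaus, *A refinement of two theorems of Kronecker*, Michigan Math. J. **12** (1965), 81–85.

[S-71] C. J. Smyth, *On the product of the conjugates outside the unit circle of an algebraic integer*, Bull. London Math. Soc. **3** (1971), 169–175.

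[S-81] C. J. Smyth, *A Kronecker-type theorem for complex polynomials in several variables*, Canad. Math. Bull. **24** (1981), 447–452.

[S-85] J. Spencer, *Six standard deviations suffice*, Trans. Amer. Math. Soc. **289** (1985), 679–706.

[S-00] A. Schinzel, *Polynomials with Special Regard to Reducibility*, with an appendix by U. Zannier, Cambridge University Press, 2000.

[V-45] C. Visser, *A simple proof of certain inequalities concerning polynomials*, Indag. Math. **7** (1945), 81–86.
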